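\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Hi}{\mathcal{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\iu}{\mathrm{i}}
\newcommand{\eu}{\mathrm{e}}
\DeclareMathOperator{\dist}{dist}

\title[Optimal decrease of Wannier functions]{Geometry of eigenvalue intersections\\ and optimal decrease of Wannier functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the optimal decrease of the Wannier function of a single Bloch band in dimension two, whatever the shape of its intersections with other bands. In mean square, the best Wannier function has the same tail as the kernel of the band projector, unless a Chern number forces the tail $R^{-2}$. The best pointwise exponent is either that of the kernel, or is given by a formula involving pairs of arcs through the intersection points. It is at least $3/2$, equals $7/4$ for a semi-Dirac band, and can be irrational. For isotropic intersections of any order, as in monolayer and multilayer graphene, we prove $|w(x)|\le C|x|^{-2}$, which is sharp when the projector is discontinuous. In dimension $d$, the optimal exponent valid for all bands is $(d+1)/2$.

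\medskip
\noindent\textsc{Keywords}: Wannier functions, eigenvalue intersections, graphene, semi-Dirac points, subanalytic functions, random phases.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

The localization of electrons in a Bloch band is measured by the decrease at infinity of its Wannier function $w$. This function depends on the phase of the Bloch function, and one asks for the best choice. For isolated bands in dimension $d\le3$ the answer is known. Exponential localization is possible exactly when the Chern numbers vanish \cite{Ko,Ne,Pa}. Otherwise one can achieve $|X|^sw\in L^2$ for $s<1$ but not for $s=1$ \cite{MPPT}. The best pointwise rates are then $|x|^{-2}$ for $d=2$ \cite{LDLK,BTY1} and $|x|^{-5/2}$ for $d=3$ \cite{BTY2}.

When the band meets its neighbours, one may enlarge the spectral subspace until it becomes smooth \cite{CGLM}, or keep the band and accept a power law. Monaco and Panati \cite{MP} studied the second problem for graphene. They assume that exactly two bands meet, at finitely many points, with dispersion $\pm v_\pm|q|^m$ and $m\in\{1,2\}$, and that the Hamiltonian is close to a canonical $2\times2$ model. Their conclusion is that $|X|^sw\in L^2$ for all $s<1$. They obtain the pointwise bound $|x|^{-2}$ for the leading part of $w$, and control the remainder in weighted $L^2$ norms. More recently, Li \emph{et al.} \cite{LWLWS} observed, for flat bands with touching points, that a power-law tail of the band projector limits the decrease of $w$ in every gauge.

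In this paper we solve the two-dimensional problem assuming only that the band is simple almost everywhere, so that its projector $P(k)$ is defined.

In the situation of \cite{MP}, we prove that the full Wannier function satisfies
\[
|w(x)|\le C|x|^{-2}.
\]
This holds for every order $m$, for any number of intersecting bands, and without a model Hamiltonian (Theorem \ref{T:iso}). If $P$ is discontinuous, as it is at a Dirac point, no choice of phase gives $o(|x|^{-2})$ or a finite second moment.

For general intersections the conclusion of \cite{MP} is false, and we find what replaces it. The least possible mass of $w$ beyond distance $R$ is comparable to the corresponding tail of the kernel of the band projector, apart from the Chern obstruction (Theorem \ref{T:L2}). This tail has the form $R^{-2\alpha}(\log R)^L$ with $\alpha\ge1/2$ rational. One might expect the best pointwise exponent to be $1+\alpha$. This is true for Dirac and semi-Dirac points, but false in general. Theorem \ref{T:point} gives the exponent for every band, and in Section \ref{S:ex} we exhibit a finite-range model where it equals $(23+\sqrt{17})/16$. Theorem \ref{T:dim} gives optimal exponents in higher dimension, including $5/2$ for Weyl semimetals.

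The proofs combine the standard projection method for constructing Bloch functions (see \cite{LDLK}) with subanalytic geometry. For pointwise bounds we also multiply the Bloch function by a random phase, which spreads the tail of $w$ over many directions. Flattening a Fourier series by randomization goes back to Salem and Zygmund \cite{SZ}. A deterministic change of phase along vortex lines is the key step of \cite{BTY2}.

Some questions remain open. For anisotropic intersections we find the optimal pointwise exponent, but do not decide whether it is attained. Theorem \ref{T:dim} loses a factor $\sqrt{\log|x|}$, which \cite{BTY2} avoids for isolated bands. We do not classify all bands for $d\ge3$.

\section{Basic concepts}
\setcounter{subsection}{-1}

\subsection{Bloch Hamiltonians}

Let $H_\Gamma=-\Delta+V_\Gamma$ act in $L^2(\R^d)$, $d\le3$, with $V_\Gamma\in L^2_{\rm loc}$ real and periodic. We use coordinates in which the lattice is $\Z^d$, and set $Y=[0,1)^d$ and $\T^d=\R^d/2\pi\Z^d$. The Bloch--Floquet transform decomposes $H_\Gamma$ into operators $H(k)$ on $\Hi=L^2(Y)$ with $k$-quasiperiodic boundary conditions. They are periodic in $k$ and bounded below. Their resolvents are compact, and real-analytic in $k$ as operators from $\Hi$ to $W^{2,2}(Y)\subset L^\infty(Y)$ \cite[Sec.~XIII.16]{RS}. We use only these properties. Thus everything applies also to tight-binding models in any dimension, where $Y$ is finite and $H(k)$ is an analytic periodic Hermitian matrix.

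We order the eigenvalues increasingly and fix one band $E(k)$.

\begin{assumption}\label{Ass}
The set $Z\subset\T^d$ where $E(k)$ is not simple has measure zero.
\end{assumption}

For $k\notin Z$ let $P(k)$ be the eigenprojector. We measure it in the Hilbert--Schmidt norm. Given $K\in\T^d$, let $M$ be the multiplicity of $E(K)$. For $k$ near $K$, the Riesz projector $P_*(k)$ of the $M$ nearby eigenvalues is analytic, and there are analytic isometries $J(k):\C^M\to\Hi$ onto its range. Then $A=J^*HJ$ is an analytic Hermitian matrix, and
\begin{equation}\label{E:chart}
P(k)=J(k)\pi(k)J(k)^*,
\end{equation}
where $\pi(k)$ is the eigenprojector of the $j$-th eigenvalue of $A(k)$, for a fixed $j$. We call this a \emph{chart}. Finitely many charts cover $\T^d$.

\subsection{Wannier functions}

For $f$ on $\T^d$ with values in a Hilbert space, put
\[
\hat f(\gamma)=\frac1{(2\pi)^d}\int_{\T^d}\eu^{\iu k\cdot\gamma}f(k)\,dk,\qquad
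\M_f(R)=\sum_{|\gamma|\ge R}\|\hat f(\gamma)\|^2 .
\]
Let $\beta(f)$ be the supremum of those $\beta$ for which $\|\hat f(\gamma)\|=O(\langle\gamma\rangle^{-\beta})$, where $\langle\gamma\rangle=1+|\gamma|$. We write $a\asymp b$ if $C^{-1}b\le a\le Cb$.

\begin{df}
A \emph{Bloch function} is a measurable map $\psi:\T^d\to\Hi$ with $P\psi=\psi$ and $\|\psi\|=1$ almost everywhere. Its \emph{Wannier function} is $w(y+\gamma)=\hat\psi(\gamma)(y)$, for $y\in Y$ and $\gamma\in\Z^d$. The \emph{optimal pointwise exponent} of the band is $\beta_*=\sup_\psi\beta(\psi)$.
\end{df}

Thus $\M_\psi(R)$ is the mass of $w$ in the cells with $|\gamma|\ge R$, and $\M_P(R)$ is the analogous tail of the kernel of the band projector. Moreover $|X|^sw\in L^2$ if and only if $\psi\in H^s$.

Gluing the projectors $P_*$ by a partition of unity gives a smooth family $T(k):\Hi\to L^\infty(Y)$ with $T\psi=\psi$. Hence $\hat\psi=\hat T*\hat\psi$, with $\hat T$ rapidly decreasing. So a power-law bound on $\|\hat\psi(\gamma)\|$, with or without logarithms, is equivalent to the same pointwise bound on $w$.

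Let $\Pi_R$, $R\ge1$, be the Fourier multiplier $\zeta(|\gamma|/R)$, where $0\le\zeta\le1$ is smooth, equals $1$ on $[-1,1]$ and is supported in $(-2,2)$. With the normalized measure on $\T^d$,
\begin{equation}\label{E:Pi}
\|\partial^\nu\Pi_Rf\|_\infty\le C_\nu R^{|\nu|}\|f\|_\infty,\qquad \|f-\Pi_Rf\|_2^2\le\M_f(R).
\end{equation}

\subsection{Subanalytic functions}

By subanalytic we mean globally subanalytic. The matrix $\pi$ in \eqref{E:chart} is a semialgebraic function of $A$, hence subanalytic after shrinking the chart. We use the following known facts.

\smallskip\noindent
(S1) \emph{General properties} \cite{DM,Va}. A subanalytic function $c(t)$ is, for small $t>0$, a convergent Puiseux series. In particular $c\equiv0$ or $|c|\asymp t^a$ with $a$ rational, and $|(t\partial_t)^nc|\le C_n|c|$. Curve selection holds, and $\dim(\overline B\setminus B)<\dim B$. The $r$-neighbourhood of a bounded set of dimension $<d$ has volume $O(r)$. A bounded subanalytic function has uniformly bounded variation on lines. A $C^\infty$ subanalytic function is analytic \cite{Ta}.

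\smallskip\noindent
(S2) \emph{Preparation} \cite{Par,LR}. The domain of a subanalytic function $F(t,z)$ of two variables splits into finitely many cells, such that on each open cell either $F\equiv0$ or
\[
F=c(t)\,|z-\theta(t)|^{p}\,V\big(c_1(t)|z-\theta(t)|^{p_1},\dots,c_n(t)|z-\theta(t)|^{p_n}\big).
\]
Here $c$, the $c_l$ and the \emph{centre} $\theta$ are subanalytic, $z\neq\theta(t)$ on the cell, and the exponents are rational. The arguments of $V$ lie in $[-1,1]$, and $V$ is analytic and positive near $[-1,1]^n$.

\smallskip\noindent
(S3) \emph{Integration} \cite{CLR}. Integrals of a bounded subanalytic function over a bounded subanalytic family of sets are polynomials in subanalytic functions of the parameter and their logarithms. For one parameter $t\to0^+$, such an integral is thus zero or of size $\asymp t^a|\log t|^L$, with $a$ rational and $L\ge0$ an integer.

\smallskip\noindent
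(S4) \emph{Derivatives} \cite{KP}. If $F$ is bounded and subanalytic on a cube in $\R^d$ and $N\ge1$, there is a closed subanalytic set $\mathcal C$ of dimension $<d$ such that, off $\mathcal C$, $F$ is $C^N$ and $|\partial^\nu F|\le C\dist(\cdot,\mathcal C)^{-|\nu|}$ for $|\nu|\le N$.

\section{Geometry of a singular family of projectors}

\subsection{The singular set}

The next lemma is a version with parameters of Rellich's argument; compare \cite{KPa}.

\begin{lemma}\label{L:Rellich}
Let $A(r,\omega)$ be an analytic Hermitian matrix near $(0,\omega_0)\in\R\times\R^{d-1}$, and let $\lambda$ be its $j$-th eigenvalue. Suppose that for $r>0$ every other eigenvalue satisfies $|\lambda_i-\lambda|\asymp r^{m_i}$, with $m_i\ge0$. Then the eigenprojector of $\lambda$ extends analytically from $r>0$ to a neighbourhood of $(0,\omega_0)$.
\end{lemma}

\begin{proof}
We use induction on the size of $A$, size one being trivial. The traceless part of $A$ has norm $\asymp r^m$, where $m=\min m_i$. Hence $m$ is an integer, and the traceless part is $r^m$ times an analytic matrix. Replacing $A$ by this matrix, we may assume that some $m_i$ is zero. Then $A(0,\omega_0)$ is not scalar, and reduction by a Riesz projector, as in \eqref{E:chart}, gives a smaller matrix with the same property.
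\end{proof}

\begin{df}
The intersections of the band are \emph{isotropic} if $Z$ is finite and, for each $K\in Z$ and each other band $E'$ with $E'(K)=E(K)$, there is $m>0$ such that $|E'(k)-E(k)|\asymp|k-K|^m$ near $K$.
\end{df}

In this case Lemma \ref{L:Rellich} shows that $P(K+r\omega)$ is smooth in $(r,\omega)\in[0,r_0)\times S^{d-1}$. We say that $P$ is \emph{smooth in polar coordinates}.

In general, let $S$ be the set of points near which $P$ has no analytic extension; we extend $P$ to $\T^d\setminus S$. We say that $P$ \emph{jumps} if it extends analytically from each side of some piece of analytic hypersurface, with orthogonal boundary values.

\begin{prop}\label{P:jump}
If $d=2$, then either $P$ jumps or $S$ is finite.
\end{prop}

\begin{proof}
The set $Z$ is a finite union of points and of analytic graphs $z=\varphi(t)$ over one of the axes. Apply (S2) to the gaps $|\lambda_i-\lambda|$ in a chart. Near all but finitely many points of the graph, each gap is $\asymp|z-\varphi(t)|^{m}$ on each side, for some $m\geq0$. By Lemma \ref{L:Rellich}, $\pi$ has analytic extensions $\pi^\pm$ from the two sides. By analytic continuation, both project on eigenvectors of $A$ in a whole neighbourhood. On one side $\pi^+$ belongs to a simple eigenvalue, so $\pi^-$ is equal or orthogonal to it there, and hence everywhere. In the first case $P$ is analytic near the point. In the second it jumps.
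\end{proof}

\subsection{The tail of the projector}

\begin{prop}\label{P:alpha}
Either $S=\emptyset$, in which case we set $\alpha=\infty$, or
\[
\M_P(R)\asymp R^{-2\alpha}(\log R)^L\qquad(R\to\infty),
\]
with $\alpha\ge1/2$ rational and $L\ge0$ an integer. If $P$ jumps, then $\M_P(R)\asymp R^{-1}$.
\end{prop}

\begin{proof}
Let $\Delta_hP=P(\cdot+h)-P$, and let $\Omega_N(t)$ be the mean of $\|\Delta_h^NP\|_2^2$ over $|h|\le t$. By Plancherel,
\[
\Omega_N(t)\asymp\sum_\gamma\min(1,t|\gamma|)^{2N}\|\hat P(\gamma)\|^2=2Nt^{2N}G(1/t),
\]
where $G(R)=\int_0^Rs^{2N-1}\M_P(s)\,ds$. By \eqref{E:chart}, the function $\|\Delta^N_hP(k)\|^2$ is subanalytic in $(k,h)$. Unless $P$ is constant, (S3) gives $G(R)\asymp R^{2N-a}(\log R)^L$, where $a$ and $L$ depend on $N$. Since $\M_P$ is nonincreasing, $R^{2N}\M_P(R)\le2NG(R)$.

If $a\ge2N$ for every $N$, then $P$ is smooth, and so analytic by (S1). Otherwise fix $N$ with $a<2N$. For a large constant $B$ and all large $R$,
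\[
G(R)\le G(BR)-G(R)\le(BR)^{2N}\M_P(R).
\]
This proves the formula, with $\alpha=a/2$. Bounded variation on lines gives $\Omega_1(t)\le Ct$, so $\alpha\ge1/2$. If $P$ jumps, then also $\Omega_1(t)\ge ct$.
\end{proof}

\subsection{Horns}

Let $d=2$ and let $S$ be finite. Near $K\in S$ we write $k-K=(t,z)$, in any of the four coordinate systems obtained by rotating the axes by a multiple of $\pi/2$. An \emph{arc} is the graph of a Puiseux series $z=\varphi(t)=O(t)$, for small $t>0$.

\begin{df}\label{D:horn}
A \emph{horn} is a pair of arcs $\varphi_1,\varphi_2$, in the same coordinates, along which the projectors $P_i(t)=P(t,\varphi_i(t))$ are not identical. Its exponents $a\ge0$, $b\ge1$ and $\kappa\in(1,\infty]$ are defined by
\[
\|P_1-P_2\|\asymp t^a,\qquad|\varphi_1-\varphi_2|\asymp t^b,\qquad|\varphi_1''|\asymp t^{\kappa-2},
\]
with $\kappa=\infty$ if $\varphi_1$ is linear. For $\sigma\in(0,1]$, the horn is \emph{$\sigma$-admissible} if
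\begin{equation}\label{E:adm}
2a+1-b\sigma\ \ge\ \min\big\{(b-1/\sigma)_+,\ \kappa-1\big\}.
\end{equation}
Let $\sigma_*$ be the largest $\sigma\le1$ for which all horns, at all points of $S$, are $\sigma$-admissible. If $P$ jumps we set $\sigma_*=0$.
\end{df}

The exponents measure the variation of $P$ across the horn, its width, and its bending. Condition \eqref{E:adm} is closed in $\sigma$, and weakens as $\sigma$ decreases.

\begin{lemma}\label{L:b0}
If $S$ is finite and $\|\nabla P\|\le C\dist(k,S)^{-b_0}$ with $b_0\ge1$, then $\sigma_*\ge1/b_0$. By \textup{(S1)} such a $b_0$ always exists, so $\sigma_*>0$ unless $P$ jumps.
\end{lemma}

\begin{proof}
Every horn has $a\ge(b-b_0)_+$, whence $2a+1-b/b_0\ge(b-b_0)_+$.
\end{proof}

\subsection{Trial vectors}

Let $\mathcal F\subset\Hi$ be the span of the spaces $J(K)\C^M$, over a finite cover by small charts. It is finite-dimensional, and each $J(k)^*$ maps it onto $\C^M$. By Fubini's theorem, for almost every $v\in\mathcal F$ we have $Pv\ne0$ almost everywhere. Then
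\begin{equation}\label{E:trial}
\psi_v=\frac{Pv}{\|Pv\|}
\end{equation}
is a Bloch function. In a chart, $\psi_v=Jf$ with $f$ subanalytic.

\begin{lemma}\label{L:trial}
Let $d=2$. For almost every $v\in\mathcal F$, $\|Pv\|$ is bounded below near $Z$, and the section $Pv$ has finitely many zeros, all nondegenerate.
\end{lemma}

\begin{proof}
In a chart, the limit points of the graph of $\pi$ lying over $Z$ form a compact set of dimension at most one, by (S1). For each such point $(k,\pi_0)$, the equation $\pi_0J(k)^*v=0$ has real codimension two in $\mathcal F$. So almost every $v$ solves none of these equations, which gives the lower bound. Off $Z$, parametric transversality shows that the zeros are nondegenerate for almost every $v$. They lie in a compact subset of $\T^2\setminus Z$, so there are finitely many.
\end{proof}

Near such a zero $k_0$, $\psi_v$ is smooth in polar coordinates. In particular $\|\partial^\nu\psi_v\|\le C_\nu|k-k_0|^{-|\nu|}$.

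\section{Decrease of Wannier functions}

Assumption \ref{Ass} is in force throughout. Let first $d=2$. If $\alpha>1$, then $P$ is continuous by Sobolev embedding, and has a Chern number $c_1$. We call the band \emph{obstructed} if $\alpha>1$ and $c_1\ne0$. This never happens for $-\Delta+V_\Gamma$, because $\overline{P(k)}=P(-k)$ forces $c_1=0$ \cite{Pa}. Set
\[
(\alpha_*,\tau(R))=\begin{cases}(1,\,R^{-2})&\text{if the band is obstructed,}\\(\alpha,\,\M_P(R))&\text{otherwise.}\end{cases}
\]

\begin{theorem}[Mean-square decrease]\label{T:L2}
Let $d=2$. If $\alpha_*=\infty$, there is an exponentially decreasing Wannier function. If $\alpha_*<\infty$, then for all large $R$ every Bloch function satisfies $\M_\psi(R)\ge c\,\tau(R)$, and one of them satisfies $\M_\psi(R)\le C\,\tau(R)$. In particular, there is a Wannier function with $|X|^sw\in L^2$ if and only if $s<\alpha_*$.
\end{theorem}

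\begin{theorem}[Isotropic intersections]\label{T:iso}
Let $d=2$ and let the intersections be isotropic. Then there is a Wannier function with
\[
|w(x)|\le C\langle x\rangle^{-2}.
\]
More precisely, $\alpha_*$ is a positive integer or $\infty$, and $\alpha_*=1$ if $P$ is discontinuous. If $\alpha_*<\infty$, then some Wannier function is $O(|x|^{-1-\alpha_*})$, and none is $o(|x|^{-1-\alpha_*})$.
\end{theorem}

\begin{theorem}[Optimal pointwise exponent]\label{T:point}
Let $d=2$. If $\beta(P)>2$ and $c_1=0$, then $\sigma_*=1$ and $\beta_*=\beta(P)$. In all other cases
\[
\beta_*=\frac{3+\sigma_*}2 .
\]
In particular $\beta_*\ge3/2$, with equality exactly when $P$ jumps.
\end{theorem}

\begin{theorem}[Any dimension]\label{T:dim}
Every band has a Wannier function with
\[
|w(x)|\le C\langle x\rangle^{-(d+p)/2}\sqrt{\log(2+|x|)},
\]
where $p=1$ in general, and $p=2$ if $d\ge3$ and the intersections are isotropic. The first exponent is optimal whenever $P$ jumps, as it does for the lowest band of $-\Delta$. The second is optimal whenever $P$ has nonzero Chern number on a closed surface in $\T^d\setminus Z$, as it does around a Weyl point.
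\end{theorem}

The proofs occupy the rest of this Section.

\subsection{Mean-square decrease}

We begin with two lower bounds, valid in any dimension. The first is a mean-square form of the observation in \cite{LWLWS}. The second is a quantitative form of the obstruction in \cite{MPPT}.

\begin{lemma}\label{L:lower}
Let $\psi$ be a Bloch function.
\begin{enumerate}
\item[(a)] $\M_P(4R)\le C\M_\psi(R)$ for all $R\ge1$.
\item[(b)] If $P$ is continuous near a closed surface $\Sigma\subset\T^d$ and has nonzero Chern number on it, then $\M_\psi(R)\ge cR^{-2}$ for all large $R$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $u=\Pi_R\psi$. The function $|u\rangle\langle u|$ has frequencies smaller than $4R$, and its $L^2$ distance from $P=|\psi\rangle\langle\psi|$ is at most $C\|\psi-u\|_2$. With \eqref{E:Pi}, this proves (a).

For (b), the continuous section $Pu$ vanishes somewhere on every small translate $\Sigma+h$. By \eqref{E:Pi} and the continuity of $P$, the set $B=\{\|Pu\|\le1/2\}$ contains a ball of radius $c/R$ about each such zero. So $B$ meets each translate in a set of area at least $cR^{-2}$. Integrating over $h$ gives $|B|\ge cR^{-2}$. On $B$ we have $\|\psi-u\|\ge\|\psi-Pu\|\ge1/2$.
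\end{proof}

The next lemma is proved by Meyer's telescoping argument \cite{Me}.

\begin{lemma}\label{L:comp}
Let $f$ be bounded, with $\M_f(R)\le CR^{-2s}(\log R)^L$ for $R\ge2$ and some $s>0$. Let $\Theta$ be a smooth map between Hilbert spaces whose derivatives are bounded on bounded sets. Then $\M_{\Theta(f)}$ satisfies a bound of the same form.
\end{lemma}

\begin{proof}
Let $f_l=\Pi_{2^l}f$ and $\epsilon_l=2^{-ls}l^{L/2}$, for $l\ge1$. Then $\Theta(f)=\Theta(f_1)+\sum_lg_l$, where
\[
g_l=m_l\,(f_{l+1}-f_l),\qquad m_l=\int_0^1D\Theta\big(f_l+\vartheta(f_{l+1}-f_l)\big)\,d\vartheta.
\]
By \eqref{E:Pi}, $\|\partial^\nu m_l\|_\infty\le C2^{l|\nu|}$. Hence $\|g_l\|_2\le C\epsilon_l$ and $\|g_l\|_{H^N}\le C2^{lN}\epsilon_l$. Taking $N>s$, we get
\[
\M_{\Theta(f)}(2^n)^{1/2}\le C2^{-nN}+C\sum_l\min(1,2^{(l-n)N})\,\epsilon_l\le C\epsilon_n .\qedhere
\]
\end{proof}

We also need an elementary estimate. Let $f$ be smooth on $\T^2\setminus\{k_0\}$, with $\|\partial^\nu f\|\le C_\nu|k-k_0|^{l-|\nu|}$ for some $l\ge0$. Decomposing into dyadic annuli and integrating by parts, we find for $N>2+l$
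\begin{equation}\label{E:point}
\|\hat f(\gamma)\|\le C\sum_{r\le1\text{ dyadic}}r^{2+l}(1+r|\gamma|)^{-N}\le C\langle\gamma\rangle^{-2-l}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:L2}]
The lower bound follows from Lemma \ref{L:lower}, with $\Sigma=\T^2$, and Proposition \ref{P:alpha}. For the upper bound, let $\Theta(P,v)=\chi(\|Pv\|^2)Pv$, where $\chi$ is smooth on $\R$ and $\chi(s)=s^{-1/2}$ for $s\ge c^2$.

Suppose that $\alpha>1$ and $c_1=0$. Then there is a continuous unit section. Approximating it uniformly, we find an $\Hi$-valued trigonometric polynomial $v(k)$ with $\|Pv\|\ge1/2$. With $c=1/2$, the function $\psi=\Theta(P,v)$ is a Bloch function. It is analytic if $\alpha=\infty$. Otherwise $\M_\psi\le C\tau$ by Lemma \ref{L:comp}.

In the remaining cases both $\M_P(R)$ and $R^{-2}$ are $O(\tau(R))$. Take $v$ as in Lemma \ref{L:trial}, and $c$ smaller than the lower bound given there. Lemma \ref{L:comp} bounds the tail of $\Theta(P,v)$ by $C\tau$. The difference $\psi_v-\Theta(P,v)$ vanishes near $Z$ and is smooth away from the zeros of $Pv$. By \eqref{E:point} with $l=0$, its tail is $O(R^{-2})$.
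\end{proof}

\begin{proof}[Proof of Theorem \ref{T:iso}]
Suppose $\alpha_*<\infty$, and let $\psi$ be the Bloch function just constructed. It is smooth off a finite set, and smooth in polar coordinates at each point of this set. Consider its Taylor expansions $\sum_lr^l\psi_l(\omega)$ at these points. Let $l$ be the least order at which some term is not a polynomial in $q=r\omega$. There is such an order, since otherwise \eqref{E:point} would give rapid decrease, contradicting Theorem \ref{T:L2}.

Subtracting the polynomial terms, \eqref{E:point} gives $\|\hat\psi(\gamma)\|\le C\langle\gamma\rangle^{-2-l}$. Hence $\alpha_*\ge1+l$. On the other hand, some derivative of order $l+1$ of the non-polynomial term is nonzero and homogeneous of degree $-1$, while the corresponding derivative of the other terms is bounded. So $\psi\notin H^{1+l}$, and $\alpha_*=1+l$.

A decrease $o(|x|^{-1-\alpha_*})$ would contradict the lower bound in Theorem \ref{T:L2}. Finally, if $P$ is discontinuous then $\alpha\le1$, so $\alpha_*=1$.
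\end{proof}

\subsection{Random phases}\label{S:random}

Let $\rho:\T^d\to[0,1]$ be Lipschitz and positive almost everywhere. For a small $\varepsilon>0$, consider the maximal dyadic cubes $Q$ with $\operatorname{diam}Q\le\varepsilon\inf_Q\rho$. They tile $\{\rho>0\}$, their sides satisfy $r_Q\asymp\rho$ on $2Q$, and the cubes $2Q$ have bounded overlap.

Fix $N=d+3$ and a Bloch function $\psi_0$. Put
\[
c_Q(\gamma)=\sup_\chi\|\widehat{\chi\psi_0}(\gamma)\|,
\]
where $\chi$ runs over the smooth functions supported in $2Q$ with $|\partial^\nu\chi|\le r_Q^{-|\nu|}$ for $|\nu|\le N$.

\begin{lemma}\label{L:random}
There is a Bloch function $\psi$ such that, for all $\gamma$,
\[
\|\hat\psi(\gamma)\|^2\le C\log(2+|\gamma|)\sum_Qc_Q(\gamma)^2 .
\]
\end{lemma}

\begin{proof}
Take real bump functions $b_Q$ at scale $r_Q$, equal to $1$ on $Q$ and supported in $2Q$. Let the $\vartheta_Q$ be independent and uniform in $[0,2\pi]$, and put
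\[
\psi=g\psi_0,\qquad g=\exp\Big(\iu\sum_Q\vartheta_Qb_Q\Big).
\]
For $k\in Q$, $g(k)$ is $\eu^{\iu\vartheta_Q}$ times an independent factor. Hence $\mathbb E\hat\psi(\gamma)=0$.

Changing one $\vartheta_Q$ changes $g$ by $C\chi$, with $\chi$ as in the definition of $c_Q$. So it changes $\hat\psi(\gamma)$ by at most $Cc_Q(\gamma)$. Orthogonality of martingale differences gives $\mathbb E\|\hat\psi(\gamma)\|^2\le s^2$, where $s^2=C^2\sum_Qc_Q(\gamma)^2$. Azuma's inequality, applied to the martingale of $\|\hat\psi(\gamma)\|$, then gives
\[
\mathbb P\big(\|\hat\psi(\gamma)\|>(1+\lambda)s\big)\le\eu^{-\lambda^2/2}.
\]
For $\lambda^2=C'\log(2+|\gamma|)$ with $C'$ large, the sum of these probabilities over $\gamma$ is less than one.
\end{proof}

Call $Q$ \emph{regular} for $\gamma$ if $c_Q(\gamma)\le Cr_Q^d(1+r_Q|\gamma|)^{-N}$. This holds if $r_Q|\gamma|\le1$. By integration by parts, it also holds if $\|\partial^\nu\psi_0\|\le Cr_Q^{-|\nu|}$ on $2Q$ for $|\nu|\le N$.

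If $|\{\rho\le r\}|\le Cr^p$ with $0<p\le2$, there are $O(r^{p-d})$ cubes of side $r$. Therefore
\begin{equation}\label{E:reg}
\sum_{Q\text{ regular}}c_Q(\gamma)^2\le C\sum_{r\text{ dyadic}}r^{d+p}(1+r|\gamma|)^{-2N}\le C\langle\gamma\rangle^{-d-p}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{T:dim}]
Take $\psi_0=\psi_v$ as in \eqref{E:trial}. Apply (S4) in each chart, and let $\rho$ be the distance from the union of the sets $\mathcal C$ and of the chart boundaries, truncated at $1$. Then all cubes are regular, and $|\{\rho\le r\}|\le Cr$. Lemma \ref{L:random} and \eqref{E:reg} give the bound with $p=1$.

In the isotropic case, let $\delta=\min(1,\dist(k,Z))$ and $\rho=\delta\|Pv\|$ with $\|v\|=1$. Since $\|\partial^\nu P\|\le C\delta^{-|\nu|}$, the function $\rho$ is Lipschitz and $\|\partial^\nu\psi_v\|\le C\rho^{-|\nu|}$. For almost every $v$, the section $Pv$ is transverse to zero off $Z$, and so are its radial limits on the spheres of directions at the points of $Z$. Hence $\{\|Pv\|\le\epsilon\}$ has relative measure $O(\epsilon^2)$, both away from $Z$ and on each small sphere centred in $Z$. For $d\ge3$ this gives
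\[
|\{\rho\le r\}|\le Cr^2+C\int_0^1s^{d-1}(r/s)^2\,ds\le Cr^2,
\]
and the bound with $p=2$ follows.

In the two cases where optimality is claimed, Proposition \ref{P:alpha} and Lemma \ref{L:lower} give $\M_\psi(R)\ge cR^{-p}$ for every $\psi$. Hence $\beta(\psi)\le(d+p)/2$.
\end{proof}

\subsection{The obstruction coming from a horn}

In this Subsection and the next, $d=2$ and $S$ is finite. We write $\gamma=(\gamma_1,\gamma_2)$ in the coordinates dual to $(t,z)$.

\begin{prop}\label{P:nec}
Let $0<\sigma<1$. If a Bloch function satisfies $\|\hat\psi(\gamma)\|\le C\langle\gamma\rangle^{-(3+\sigma)/2}$, then every horn is $\sigma$-admissible.
\end{prop}

\begin{proof}
Fix a horn. Let $h\to0$, and put $I=[h,2h]$ and $\ell=h^b$. Write $f^i(t)=f(t,\varphi_i(t))$.

\emph{Step 1: traces.} Let $f$ have frequencies $|\gamma|\le\mu$, where $\mu\geq1$. Cauchy--Schwarz in $\gamma_2$ and Plancherel in $t$ give $\int\sup_z\|f(t,z)\|^2dt\le C\mu\|f\|_2^2$. Applying this to $f$ and to $\partial_zf$, we get
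\begin{equation}\label{E:trace}
\begin{aligned}
\|f^i\|_{L^2(I)}&\le C\mu^{1/2}\|f\|_2,\\
\|f^2-f^1\|_{L^2(I)}&\le C\min(1,\mu\ell)\,\mu^{1/2}\|f\|_2 .
\end{aligned}
\end{equation}
Split $\psi=\sum_\mu\psi_\mu$ into dyadic frequency shells $\langle\gamma\rangle\asymp\mu$. Then $\mu^{1/2}\|\psi_\mu\|_2\le C\mu^{-\sigma/2}$. So the series converges in $L^2(I)$ on every vertical translate of the arcs, uniformly in the translation. It defines traces $\psi^1,\psi^2$. By continuity in the translation, $P_i\psi^i=\psi^i$ and $\|\psi^i\|=1$ almost everywhere on $I$.

Let $\Delta(t)=\|(1-P_1)P_2\|\asymp t^a$ be the sine of the angle between the two ranges. Since $\Delta\le\|\psi^2-\psi^1\|$, \eqref{E:trace} gives
\begin{equation}\label{E:first}
h^{2a+1}\le C\Big(\sum_\mu\min(1,\mu\ell)\mu^{-\sigma/2}\Big)^2\le Ch^{b\sigma}.
\end{equation}
This is \eqref{E:adm} if $b\le1/\sigma$. From now on let $b>1/\sigma$.

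\emph{Step 2: a test function.} Let $\lambda=\Lambda h^{-1/\sigma}$, with $\Lambda$ a large constant, and let $\tilde\psi=(\Pi_\lambda\psi)^2$ be the trace of $\Pi_\lambda\psi$ on the second arc. By \eqref{E:trace},
\[
\|\psi^2-\tilde\psi\|^2_{L^2(I)}\le C\lambda^{-\sigma}=C\Lambda^{-\sigma}h.
\]
Take $0\le\chi\in C_c^\infty(1,2)$, not identically zero, and put
\[
u(t)=\chi(t/h)\,h^{-a}(1-P_1(t))P_2(t)\,\tilde\psi(t).
\]
The operator $(1-P_1)P_2$ is a Puiseux series of order $t^a$. With \eqref{E:Pi} and $\lambda\ge1/h$, this gives $\|u^{(n)}\|\le C_n\lambda^n$ for all $n\ge0$.

We have $u\perp\psi^1$ and $P_2(1-P_1)P_2=\Delta^2P_2$. Hence, for $\Lambda$ large,
\begin{equation}\label{E:test}
\operatorname{Re}\int_I\langle u,\psi^2-\psi^1\rangle\,dt=h^{-a}\int_I\chi(t/h)\,\Delta^2\operatorname{Re}\langle\tilde\psi,\psi^2\rangle\,dt\ge ch^{a+1}.
\end{equation}

\emph{Step 3: few frequencies contribute.} Since $b>1$, the arcs have the same slope $c_0$ at $t=0$. With $\kappa'=\min(\kappa,b)$, we have $|\partial_t^n(\varphi_i-c_0t)|\le C_nh^{\kappa'-n}$ on $I$. Put $B_\mu=\lambda+\mu h^{\kappa'-1}$. For $\gamma$ in the shell $\mu$, the $n$-th derivative of $u\,\eu^{\iu\gamma_2(\varphi_i-c_0t)}$ is $O(B_\mu^n)$.

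Fix $0<\epsilon<\sigma$. By integration by parts, a frequency with $|\gamma_1+c_0\gamma_2|>(\mu/h)^\epsilon B_\mu$ contributes $O((h/\mu)^n)$ to the left side of \eqref{E:test}, for every $n$. All such frequencies together are negligible.

The shell contains $O(\mu(\mu/h)^\epsilon B_\mu)$ other frequencies. The corresponding part of $\psi_\mu$ has squared $L^2$ norm at most $C\mu^{-2-\sigma}(\mu/h)^\epsilon B_\mu$. By \eqref{E:trace} and Cauchy--Schwarz,
\[
h^{a+1}\le Ch^{1/2}\sum_\mu\min(1,\mu\ell)\,\mu^{-(1+\sigma)/2}(\mu/h)^{\epsilon/2}B_\mu^{1/2}.
\]
Since $\epsilon<\sigma<1$, the sum is dominated by its term with $\mu\asymp1/\ell$. Thus
\[
h^{2a+1}\le C(h\ell)^{-\epsilon}h^{b\sigma}\big(h^{b-1/\sigma}+h^{\kappa'-1}\big).
\]
Let $h\to0$ and then $\epsilon\to0$. As $b-1\ge b-1/\sigma$, we may replace $\kappa'$ by $\kappa$ in the resulting inequality, and we obtain \eqref{E:adm}.
\end{proof}

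\subsection{Construction of a nearly optimal Bloch function}

\begin{prop}\label{P:suff}
If $\sigma\in(0,\sigma_*]$ is rational, there is a Bloch function with
\[
\|\hat\psi(\gamma)\|\le C\langle\gamma\rangle^{-(3+\sigma)/2}\log(2+|\gamma|).
\]
\end{prop}

\begin{proof}
Let $\psi_0=\psi_v$, with $v$ as in Lemma \ref{L:trial}. It is analytic outside the finite set $S'$ formed by $S$ and the zeros of $Pv$. In Steps 1 and 2 we fix $K\in S$ and one of the four coordinate systems. We work in the sector $0<t<t_0$, $|z|<5t$, with $t_0$ small, and write $\psi_0=Jf$ there.

\emph{Step 1: adapted derivatives.} Let $F$ run over the real and imaginary parts of the components of $f$ and $\partial_zf$. Apply (S2) to each $F$. Let $\theta_i$ be the list of all the centres, together with $0$. Put
\[
\eta_i=z-\theta_i(t),\qquad D_i=t(\partial_t+\theta_i'\partial_z),\qquad D_i'=\eta_i\partial_z,
\]
and let $W_i$ be the part of the sector where $0<|\eta_i|\le2|\eta_j|$ for all $j$. In the coordinates $(t,\eta_i)$, the two vector fields are $t\partial_t$ and $\eta_i\partial_{\eta_i}$. We claim that
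\begin{equation}\label{E:conormal}
|D_i^n(D_i')^{n'}F|\le C_{n,n'}|F|\qquad\text{on }W_i.
\end{equation}
On an open cell with centre $\theta_j$, this estimate holds for $D_j,D_j'$ by (S1) and (S2). Moreover
\[
D_i=D_j+\frac{t(\theta_i-\theta_j)'}{\eta_j}D_j',\qquad D_i'=\Big(1-\frac{\theta_i-\theta_j}{\eta_j}\Big)D_j'.
\]
On $W_i$ we have $|\theta_i-\theta_j|\le3|\eta_j|$. So these coefficients are bounded there, with all their derivatives along $D_j$ and $D_j'$. This proves \eqref{E:conormal} on the open cells, and the claim follows by continuity.

If $\theta_i$ is not $O(t)$, then $W_i$ is empty for small $t_0$, and we discard this centre. The remaining centres are arcs. Define $\kappa_i$ by $|\theta_i''|\asymp t^{\kappa_i-2}$.

With $\zeta$ as in the definition of $\Pi_R$, normalize the functions $\prod_j\zeta(\eta_i/\eta_j)$ so that they sum to one. Multiply them by a dyadic partition of unity in $|\eta_i|$. We obtain a partition of unity $\omega_{i,\ell}$ off the arcs, with $\omega_{i,\ell}$ supported in $W_i\cap\{|\eta_i|\asymp\ell\}$. By the same computation, its derivatives along $D_i,D_i'$ are bounded uniformly in $\ell$.

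\emph{Step 2: use of admissibility.} Define
\[
\A_i(t,\ell)^2=\frac{\ell^{1+\sigma}}{\min\{t^{1+1/\sigma},\ \ell\,t^{2-\kappa_i}\}},
\]
omitting the second entry if $\kappa_i=\infty$. We claim that, for any fixed $C_0$,
\begin{equation}\label{E:amp}
|\eta_i|\,\|\partial_zf\|\le C\A_i(t,|\eta_i|)\quad\text{on }W_i\cap\{|z|<3t,\ |\eta_i|\le C_0t^{1/\sigma}\}.
\end{equation}
Let $\delta=\min_j|\eta_j|$, which is comparable to $|\eta_i|$ on $W_i$. By \eqref{E:conormal}, $|\partial_zF|\le C|F|/\delta$. So each real component of $\partial_zf$ keeps its sign, and its size up to a constant factor, between $(t,z)$ and $(t,z+\delta/2)$. Hence
\[
|\eta_i|\,\|\partial_zf(t,z)\|\le C\|f(t,z+\delta/2)-f(t,z)\| .
\]
The ratio of the two sides of \eqref{E:amp} is subanalytic, because $\sigma$ is rational. It is bounded when $t$ is bounded below, because $\sigma\le1$. If \eqref{E:amp} failed, the ratio would therefore tend to infinity along an arc $\varphi_1$.

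Let $\varphi_2=\varphi_1+\delta(t,\varphi_1)/2$, and let $a,b,\kappa$ be the exponents of this pair, with $a=\infty$ if $P_1\equiv P_2$. Then $b\ge1/\sigma$. Since $\varphi_1=\theta_i+O(t^b)$, also $\kappa\ge\min(\kappa_i,b)$. As $\|Pv\|$ is bounded below, the values of $f$ on the two arcs differ by $O(t^{a'})$, where $a'=\min(a,b)$.

Inequality \eqref{E:adm} holds for $a$ by hypothesis, and it holds trivially with $b$ in place of $a$. Using $b-1\ge b-1/\sigma$, we get
\[
2a'+1-b\sigma\ge\min\{b-1/\sigma,\ \kappa_i-1\}.
\]
This says that $t^{a'}\le C\A_i(t,t^b)$. So the ratio is bounded along $\varphi_1$, a contradiction.

\emph{Step 3: the scale of the random phase.} Let $\mathcal C$ be the union of $S'$ and of all the arcs $\theta_i$, for all $K\in S$ and the four coordinate systems. We use the cubes of Subsection \ref{S:random} for
\[
\rho(k)=\min\big\{1,\ \dist(k,\mathcal C)+\dist(k,S')^{1/\sigma}\big\}.
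\]
The set $\{\rho\le r\}$ lies within distance $r$ of finitely many curves of length $O(r^\sigma)$. So its area is $O(r^{1+\sigma})$. By \eqref{E:reg}, the regular cubes contribute $O(\langle\gamma\rangle^{-3-\sigma})$ to $\sum_Qc_Q(\gamma)^2$.

Since $\rho\le C\dist(k,S')$, the cubes away from $S$ are regular. For $\varepsilon$ small, each cube $2Q$ near $K\in S$ lies in one of the four sectors $|z|<3t$, with $t\asymp h$ for some dyadic $h$. If it is at distance at least $r_Q$ from the arcs of that sector, it is regular by \eqref{E:conormal}. Otherwise $r_Q\asymp r:=h^{1/\sigma}$, and $\delta\le Cr$ on $2Q$.

We may assume $r|\gamma|\ge1$, which leaves $O(\log(2+|\gamma|))$ values of $h$. Let $\mathcal Q_h$ be the family of the remaining cubes, for given $K$, sector and $h$. By Lemma \ref{L:random}, it suffices to prove that they are regular or that
\begin{equation}\label{E:goal}
\sum_{Q\in\mathcal Q_h}c_Q(\gamma)^2\le C|\gamma|^{-3-\sigma}.
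\end{equation}

\emph{Step 4: proof of \eqref{E:goal}.} Let $G=\chi\psi_0$, with $\chi$ as in the definition of $c_Q$. Decompose by the functions $\omega_{i,\ell}$, $\ell\le Cr$, and use the coordinates $(t,\eta)$ with $\eta=\eta_i$. By \eqref{E:conormal} and \eqref{E:amp},
\begin{align}
\|\partial_t^n\partial_\eta^{n'}(\omega_{i,\ell}G)\|&\le Cr^{-n}\ell^{-n'}&&(n+n'\le N),\label{E:G1}\\
\|\partial_t^n\partial_\eta^{n'}(\omega_{i,\ell}\partial_zG)\|&\le C\A_i(h,\ell)\,r^{-n}\ell^{-1-n'}&&(n+n'\le 4).\label{E:G2}
\end{align}
In \eqref{E:G2}, the term where $\partial_z$ falls on $\chi J$ is covered because $h=r^\sigma$ gives $\A_i(h,\ell)^2\ge(\ell/r)^{1+\sigma}\ge c(\ell/r)^2$. The phase in the Fourier integral is $\Phi(t)+\gamma_2\eta$, where $\Phi(t)=\gamma_1t+\gamma_2\theta_i(t)$.

Suppose first that $|\gamma_2|\le c|\gamma|$, with $c$ small. Then $|\Phi'|\asymp|\gamma|$ and $|\Phi^{(n)}|\le C|\gamma|r^{1-n}$. By \eqref{E:G1} and integration by parts in $t$, each piece contributes $O(r\ell(r|\gamma|)^{-N})$. Summing over $i$ and $\ell$, we see that $Q$ is regular.

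Now let $|\gamma_2|>c|\gamma|$, so that $\|\hat G(\gamma)\|\le C|\gamma|^{-1}\|\widehat{\partial_zG}(\gamma)\|$. Put
\[
\Xi_i=|\gamma|h^{\kappa_i-2},\qquad r_i=\min(r,\Xi_i^{-1/2}),
\]
with $\Xi_i=0$ if $\kappa_i=\infty$. Then $|\Phi''|\asymp\Xi_i$, and $|\Phi^{(n)}|\le Cr_i^{-n}$ for $n\ge2$. Cut the $t$-integral smoothly into pieces of length $r_i$. On each piece, absorb the nonlinear part of $\Phi$ into the amplitude, and integrate by parts up to twice in each variable. By \eqref{E:G2},
\[
\|\widehat{\omega_{i,\ell}\partial_zG}(\gamma)\|\le C\,\frac{\A_i(h,\ell)}{(1+\ell|\gamma|)^{2}}\,I_{Q,i},\qquad
I_{Q,i}=\int_{T_Q}\frac{dt}{(1+r_i|\Phi'(t)|)^{2}},
\]
where $T_Q$ is the projection of $2Q$ on the $t$-axis.

The intervals $T_Q$, $Q\in\mathcal Q_h$, have bounded overlap, since the cubes are disjoint, have side $\asymp r$, and lie within $Cr$ of finitely many arcs. Using $\Phi'$ as the variable of integration when $\Xi_i\neq0$, we get
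\[
I_{Q,i}\le C\min\Big(r,\frac1{r_i\Xi_i}\Big)\le Cr_i,\qquad\sum_QI_{Q,i}\le C\min\Big(h,\frac1{r_i\Xi_i}\Big).
\]
Hence $\sum_QI_{Q,i}^2\le C\min(hr,h^{2-\kappa_i}/|\gamma|)$. By the definition of $\A_i$,
\[
\A_i(h,\ell)^2\sum_QI_{Q,i}^2\le C\ell^{1+\sigma}\max\big(1,(\ell|\gamma|)^{-1}\big).
\]
Minkowski's inequality now gives
\[
\Big(\sum_{Q\in\mathcal Q_h}c_Q(\gamma)^2\Big)^{1/2}\le\frac C{|\gamma|}\sum_{\ell\text{ dyadic}}\frac{\ell^{(1+\sigma)/2}\max\big(1,(\ell|\gamma|)^{-1/2}\big)}{(1+\ell|\gamma|)^2}\le C|\gamma|^{-(3+\sigma)/2}.
\]
This is \eqref{E:goal}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:point}]
If $P$ jumps, then $\beta_*=3/2$ by Theorem \ref{T:dim}. Otherwise $S$ is finite, and Propositions \ref{P:nec} and \ref{P:suff} give
\[
\min(\beta_*,2)=(3+\sigma_*)/2>3/2 .
\]
It remains to describe the case $\beta_*>2$. For $\beta>2$, the bound $O(\langle\gamma\rangle^{-\beta})$ is preserved by convolution on $\Z^2$. So if $\beta(\psi)>2$, then $\beta(P)\ge\beta(\psi)$. Also $\psi$ is then continuous, so $c_1=0$.

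Conversely, let $2<\beta<\beta(P)$ and $c_1=0$. Take a trigonometric polynomial $v$ with $\|Pv\|\ge1/2$. The scalar functions with Fourier coefficients $O(\langle\gamma\rangle^{-\beta})$ form a Banach algebra which is inverse-closed in $L^\infty$ \cite{Ja}. By holomorphic functional calculus, it contains $\langle v,Pv\rangle^{-1/2}$. Hence $\psi=\langle v,Pv\rangle^{-1/2}Pv$ has $\beta(\psi)\ge\beta$.
\end{proof}

\section{Graphene and other examples}\label{S:ex}

\subsection{Monolayer and multilayer graphene}

The hypotheses of \cite{MP} imply that the intersections are isotropic, so Theorem \ref{T:iso} applies. When exactly two bands meet, the radial limits of $\pi$ are the eigenprojectors of the leading homogeneous term of the traceless part of $A$. If its degree $m$ is odd, the limits in opposite directions are orthogonal. So $P$ is discontinuous, and the rate $|x|^{-2}$ is sharp.

Consider next the tight-binding Hamiltonians
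\begin{equation}\label{E:two}
H(k)=\begin{pmatrix}0&\overline{\xi(k)}\\ \xi(k)&0\end{pmatrix}.
\end{equation}
For $\xi=(1+\eu^{\iu k_1}+\eu^{\iu k_2})^m$, a model of $m$-layer graphene, $P$ is discontinuous for every $m\ge1$. So $|x|^{-2}$ is the optimal rate for any number of layers.

The same rate is optimal for $\xi=\sin^2k_1+\sin^2k_2+\iu\sin k_1\sin k_2$, although $\xi$ does not wind around its zeros. A nonzero eigenspace vorticity in the sense of \cite{MP} is thus not needed for this slow decrease.

\subsection{Semi-Dirac points}

For \eqref{E:two} we have $\|\nabla P\|\le C|\nabla\xi|/|\xi|$. Take $\xi=2+\eu^{\iu k_1}+\eu^{\iu k_2}$, which describes strained graphene at the merging of the Dirac points. Its only zero is $K=(\pi,\pi)$, and $\operatorname{Re}\xi\asymp|k-K|^2$. Lemma \ref{L:b0} gives $\sigma_*\ge1/2$. The arcs $z=-t$ and $z=-t+t^2$ form a horn with $a=0$ and $b=2$, so $\sigma_*=1/2$ and $\beta_*=7/4$.

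In general $\alpha_*\ge\beta_*-1$. Moreover, the proof of \eqref{E:first} used only $\M_\psi(R)\le CR^{-1-\sigma}$, so this horn forces $\alpha_*\le3/4$. Thus $\alpha_*=3/4$: no Wannier function of this band has $|X|^{3/4}w\in L^2$.

Similarly, take $\xi=\sin^mk_1+\iu\sin^nk_2$ with $1\le m<n$. Lemma \ref{L:b0} applies with $b_0=n/m$. With $t=k_2$, the arcs $z=0$ and $z=t^{n/m}$ give a horn with $a=0$ and $b=n/m$. Hence
\[
\alpha_*=\frac12+\frac m{2n},\qquad\beta_*=\frac32+\frac m{2n}.
\]
So every rational number in $(1/2,1)$ occurs as $\alpha_*$, and the exponent $3/2$ cannot be improved uniformly even for isolated intersection points.

\subsection{An irrational exponent}

Let $H(k)=-|u(k)\rangle\langle u(k)|$ on $\C^2$, with
\[
u(k)=(\sin^2k_2+\sin^8k_1,\ \sin^9k_1).
\]
The lower band meets the upper one at the four points $K$ where $\sin k_1=\sin k_2=0$. Its eigenspace is spanned by $(1,F)$, where $F=u_2/u_1$. With $q=k-K$, we have $|F|\le|q|$ and $|\nabla F|\le C|q|^{-3}$. So every horn has $a\ge\max(1,b-3)$.

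With $t=q_1$, the arcs $z=0$ and $z=t^4$ give $(a,b,\kappa)=(1,4,\infty)$. This horn is $\sigma$-admissible exactly when $3-4\sigma\ge(4-1/\sigma)_+$, that is, when
\[
\sigma\le\sigma_0=\frac{\sqrt{17}-1}8 .
\]
All other horns are $\sigma_0$-admissible. Indeed, if $b\le4$, then
\[
2a+1-b\sigma_0\ge3-4\sigma_0=4-1/\sigma_0\ge(b-1/\sigma_0)_+ .
\]
If $b\ge4$, then $2a+1-b\sigma_0\ge b(2-\sigma_0)-5\ge b-1/\sigma_0$, since the last inequality is an equality at $b=4$ and its left side grows faster. Therefore
\[
\beta_*=\frac{23+\sqrt{17}}{16}.
\]
Since $\alpha_*$ is rational, $\beta_*\ne1+\alpha_*$ for this band.

\begin{thebibliography}{99}

\bibitem{BTY1} S. Becker, Z. Tao, M. Yang, Wannier decay and the Thouless conjecture, arXiv:2505.01999.

\bibitem{BTY2} S. Becker, Z. Tao, M. Yang, On optimal Wannier decay in dimension three, arXiv:2610.19195.

\bibitem{CLR} G. Comte, J.-M. Lion, J.-P. Rolin, Nature log-analytique du volume des sous-analytiques, \emph{Illinois J. Math.} \textbf{44} (2000).

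\bibitem{CGLM} H. Cornean, D. Gontier, A. Levitt, D. Monaco, Localised Wannier functions in metallic systems, arXiv:1712.07954.

\bibitem{DM} L. van den Dries, C. Miller, Geometric categories and o-minimal structures, \emph{Duke Math. J.} \textbf{84} (1996).

\bibitem{Ja} S. Jaffard, Propri\'et\'es des matrices ``bien localis\'ees'' pr\`es de leur diagonale et quelques applications, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} \textbf{7} (1990).

\bibitem{Ko} W. Kohn, Analytic properties of Bloch waves and Wannier functions, \emph{Phys. Rev.} \textbf{115} (1959).

\bibitem{KPa} K. Kurdyka, L. Paunescu, Hyperbolic polynomials and multiparameter real analytic perturbation theory, \emph{Duke Math. J.} \textbf{141} (2008).

\bibitem{KP} K. Kurdyka, W. Paw{\l}ucki, Subanalytic version of Whitney's extension theorem, \emph{Studia Math.} \textbf{124} (1997).

\bibitem{LDLK} Q. Li, J. Dong, P. J. Ledwith, E. Khalaf, Constraints on real space representations of Chern bands, arXiv:2407.02561.

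\bibitem{LWLWS} Y.-Q. Li, Y.-J. Wang, P.-H. Lin, B. Wang, Z.-D. Song, Stable topology in exactly flat bands, arXiv:2603.12258.

\bibitem{LR} J.-M. Lion, J.-P. Rolin, Th\'eor\`eme de pr\'eparation pour les fonctions logarithmico-exponentielles, \emph{Ann. Inst. Fourier} \textbf{47} (1997).

\bibitem{Me} Y. Meyer, Remarques sur un th\'eor\`eme de J.-M. Bony, \emph{Rend. Circ. Mat. Palermo} (2), suppl. 1 (1981).

\bibitem{MP} D. Monaco, G. Panati, Topological invariants of eigenvalue intersections and decrease of Wannier functions in graphene, \emph{J. Stat. Phys.} \textbf{155} (2014), 1027--1071.

\bibitem{MPPT} D. Monaco, G. Panati, A. Pisante, S. Teufel, Optimal decay of Wannier functions in Chern and Quantum Hall insulators, \emph{Commun. Math. Phys.} \textbf{359} (2018), 61--100.

\bibitem{Ne} G. Nenciu, Existence of the exponentially localised Wannier functions, \emph{Commun. Math. Phys.} \textbf{91} (1983).

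\bibitem{Pa} G. Panati, Triviality of Bloch and Bloch--Dirac bundles, \emph{Ann. Henri Poincar\'e} \textbf{8} (2007), 995--1011.

\bibitem{Par} A. Parusi\'nski, Lipschitz stratification of subanalytic sets, \emph{Ann. Sci. \'Ecole Norm. Sup.} \textbf{27} (1994).

\bibitem{RS} M. Reed, B. Simon, \emph{Methods of Modern Mathematical Physics IV}, Academic Press, 1978.

\bibitem{SZ} R. Salem, A. Zygmund, Some properties of trigonometric series whose terms have random signs, \emph{Acta Math.} \textbf{91} (1954).

\bibitem{Ta} M. Tamm, Subanalytic sets in the calculus of variation, \emph{Acta Math.} \textbf{146} (1981).

\bibitem{Va} G. Valette, On subanalytic geometry, arXiv:2507.23622.

\end{thebibliography}

\end{document}
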